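\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PGG}{\mathbb{PG}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MS}{\mathcal{M}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\too}{\longrightarrow}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\HH}{H}

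\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}{Theorem}

\title[Automorphic L-invariants and congruences]{Jacquet-Langlands invariance of automorphic L-invariants via congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a Hilbert cusp form of parallel weight 2 and its Jacquet-Langlands lift to a totally definite quaternion algebra have the same automorphic L-invariants.
The point is that, modulo a power of $p$, Breuil's extension of the Steinberg representation is the reduction of a lattice in a principal series.
This reduces the problem to the classical Jacquet-Langlands correspondence in higher weight.
No L-functions, eigenvarieties or Galois representations are needed.
\end{abstract}

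\maketitle
\tableofcontents

\section*{Introduction}
Automorphic $\LI$-invariants were attached to forms on definite quaternion algebras by Teitelbaum (cf.~\cite{Te}), to elliptic modular forms of weight $2$ by Darmon (cf.~\cite{Da}) and to Hilbert modular forms by Spie\ss~(cf.~\cite{Sp}).
Their definition uses the cohomology of the group on which the form lives, so it is far from obvious that they are preserved by the Jacquet-Langlands correspondence.

Let $\pi$ be a cuspidal representation of $\GL_2$ of parallel weight $2$ over a totally real field $F$, which is Steinberg at a prime $\p$ above $p$.
Suppose that it has a lift $\pi_B$ to a totally definite quaternion algebra $B$ split at $\p$.
Gehrmann proved in \cite{Ge}, Theorem 2, that
$$\LI^{\mathrm{cyc}}(\pi,\p)=\pm\LI^{\mathrm{cyc}}(\pi_B,\p)$$
provided that
\begin{itemize}
\item a simultaneous non-vanishing hypothesis for twisted $L$-values holds,
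\item $\pi$ is ordinary at all primes above $p$ and
\item $F_\p=\Q_p$ or $p$ does not split in $F$.
\end{itemize}
We prove this equality with the sign $+$ and without the three hypotheses, for every central character, every sign at infinity and every homomorphism in place of the cyclotomic logarithm (see Theorem \ref{JL}).

What we contribute is the proof, since for trivial central character the stronger statement is known.
Over $\Q$ it is due to Bertolini, Darmon and Iovita (cf.~\cite{BDI}, and \cite{DG} for indefinite algebras).
Over totally real fields there are two proofs.
Gehrmann and Rosso (cf.~\cite{GR}) use overconvergent cohomology with its control theorem, \'etaleness of the eigenvariety and a resolution of locally analytic principal series to express $\LI$-invariants as derivatives of Hecke eigenvalues, and they identify these with Fontaine-Mazur invariants.
Their method is extended in \cite{GP} and \cite{BGW}.
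Spie\ss~(cf.~\cite{Sp2}) uses his cohomology theory of $\p^\infty$-towers (cf.~\cite{Sp3}), with coefficients in a Banach representation built from a second quaternion algebra.
Our argument constructs no family, of forms or of cohomology classes.
Beyond the definition of the invariants, its only inputs are the Eichler-Shimura isomorphism, strong multiplicity one and the classical Jacquet-Langlands correspondence.

Here is the plan.
In Section \ref{local} we show that the principal series of a character $1+p^n\mu$ contains a lattice whose reduction modulo $p^n$ is the extension of the Steinberg representation attached to $2\mu$.
In Section \ref{global} we recall the definition of $\LI_\lambda(\pi,\p)$.
If it is non-zero, a Hecke operator which does not kill $\pi$ kills the cohomology of the corresponding extension modulo every power of $p$.
In Section \ref{congruences} we deduce that $\LI_\lambda(\pi,\p)=0$ whenever a sequence of classical eigenforms approaches $\pi$ from the direction $\lambda$.
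On a definite algebra such sequences exist by linear algebra.
Transferring them to $\GL_2$ term by term proves the theorem in Section \ref{conclusions}.
As a supplement we recover the comparison with Tate periods in \cite{Ge}, Corollary 4.2, again without sign or hypotheses.
The results of \cite{Ge} over fields that are not totally real are not treated.

Several of the ideas are borrowed.
That $\LI$-invariants are detected by varying the weight goes back to Greenberg and Stevens (cf.~\cite{GS}).
The closest earlier work is \cite{GR}, from which we take the idea of passing from $U$-eigenclasses to principal series and from there to extension classes.
Lemma \ref{resolution} is an elementary version of the resolution of Kohlhaase and Schraen (cf.~\cite{KS}) used there.
Lemma \ref{lattice} replaces the dual numbers of \cite{GR} and \cite{Sp2} by a change of lattice in the manner of Ribet (cf.~\cite{Ri}); see \cite{CGY} for related limits of Galois representations.
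Proposition \ref{existence} combines Hida's congruence between different weights (cf.~\cite{Hi}) with a quantitative variant of the Deligne-Serre lifting lemma (cf.~\cite{DS}).

\bigskip
\textbf{Notations.}
Let $\Omega\subseteq\Qbar$ be a finite extension of $\Q_p$ and $R$ its ring of integers.
All constructions commute with finite extensions of $\Omega$, and we enlarge $\Omega$ when necessary.
For an $R$-module $M$ we put $M_\Omega=M\otimes_R\Omega$, $M/p^n=M/p^nM$ and $M^\vee=\Hom_R(M,R)$.
As $R$ is complete, $M^\vee=\Hom_R(M\otimes_R\Omega/R,\Omega/R)$.
Hence $M\mapsto M^\vee$ preserves short exact sequences of torsion-free modules, and for torsion-free $M$ we have, functorially,
\begin{equation}\label{dual}
M^\vee/p^n=\Hom_R(M/p^n,\Omega/R).
\end{equation}

\section{Preliminaries}\label{local}
This section is purely local.
Let $F_\p$ be a $p$-adic field all of whose embeddings into $\Qbar$ land in $\Omega$.
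Let $\OO$ be its ring of integers, $\varpi$ a uniformizer and $\ord$ the valuation with $\ord(\varpi)=1$.
Put $G=\PGL_2(F_\p)$ and $\PP=\PP(F_\p)$.
We regard functions on $\PP$ as functions on $\GL_2(F_\p)$ through $g\mapsto g\infty$, and the group acts on functions by left translation.
The letter $\beta$ stands for an arbitrary upper triangular matrix with diagonal entries $t_1,t_2\in F_\p^\ast$.

\subsection{Breuil's extensions}
Let $A$ be $R$ or $R/p^n$, and let $\St(A)=C(\PP,A)/A$ be the module of continuous functions modulo constants.
For a continuous homomorphism $\lambda\colon F_\p^\ast\to A$ consider the pairs $(\Phi,r)\in C(\GL_2(F_\p),A)\times A$ with
$$\Phi(g\beta)=\Phi(g)+r\lambda(t_1).$$
Let $\EE(\lambda)$ be the quotient of this module by the pairs $(\text{constant},0)$.
It sits in an exact sequence of $A[G]$-modules (cf.~\cite{Br}, \cite{Sp})
\begin{equation}\label{extension}
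0\too\St(A)\too\EE(\lambda)\xrightarrow{\ r\ }A\too0.
\end{equation}
A preimage of $1$ is given by $\Phi(g)=\lambda(x)$, where $x$ is the entry of larger absolute value in the first column of $g$ (the upper one in case of a tie).
In particular, the class $b_\lambda\in\HH^1(G,\St(A))$ of \eqref{extension} is linear in $\lambda$.
By \eqref{extension} we also have $\EE(\lambda)/p^j=\EE(\lambda\bmod p^j)$.

\subsection{Lattices in principal series}
Fix a non-empty set $\Sigma$ of embeddings $F_\p\to\Omega$ over $\Q_p$ and put $\nu(x)=\prod_{\sigma\in\Sigma}\sigma(x)$.
For Theorem \ref{JL} sets with one element suffice.
For $k\geq0$ let $P_k$ be the module of polynomials over $R$ in the variables $\sigma(z)$, $\sigma\in\Sigma$, of degree at most $2k$ in each.
We view them as functions of $z\in\OO$.
The rule
$$(\gamma^{-1}f)(z)=\nu\left(\frac{(cz+d)^2}{\det\gamma}\right)^{k}f\left(\frac{az+b}{cz+d}\right),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},$$
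makes $P_{k,\Omega}$ the representation $\bigotimes_{\sigma\in\Sigma}(\mathrm{Sym}^{2k}\otimes\det^{-k})$ of $G$.
The lattice $P_k$ is stable under the Iwahori subgroup $\Iw\subseteq G$, the stabilizer of $\OO\subseteq\PP$.
We put
$$C_k=R[G]\otimes_{R[\Iw]}P_k,\qquad U(g\otimes f)=\sum_{a\in\OO/\varpi}g\gamma_a\otimes f(a+\varpi z),$$
where $\gamma_a=\mat{\varpi}{a}{0}{1}$.
Since $f(a+\varpi z)=\nu(\varpi)^k(\gamma_a^{-1}f)(z)$, the endomorphism $U$ is $\nu(\varpi)^k$ times the usual Hecke operator.

Let $\chi\colon F_\p^\ast\to R^\ast$ be a character which equals $\nu^k$ on $\OO^\ast$, and put $\alpha=\chi(\varpi)$.
Consider the continuous functions $\varphi\colon\GL_2(F_\p)\to R$ with $\varphi(g\beta)=\chi(t_1/t_2)\varphi(g)$.
For $f\in P_k$ let $[f]$ be the one which is supported over $\OO\subseteq\PP$ and takes the value $f(z)$ at $w(z)=\mat{z}{-1}{1}{0}$.
The identity
$$\gamma\,w(z)=w(\gamma z)\begin{pmatrix}cz+d&-c\\0&\det\gamma/(cz+d)\end{pmatrix}$$
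shows that $f\mapsto[f]$ is $\Iw$-equivariant and that
\begin{equation}\label{restrict}
1_{a+\varpi\OO}\cdot[f]=\alpha^{-1}\gamma_a[f(a+\varpi z)].
\end{equation}
Let $I(\chi)$ be the image of $C_k$ under $g\otimes f\mapsto g[f]$.

\begin{Lem}\label{resolution}
The sequence
$$0\too C_k\xrightarrow{U-\alpha}C_k\too I(\chi)\too0$$
is exact.
If $\chi\equiv1\bmod p^n$, then reducing values gives $I(\chi)/p^n\cong C(\PP,R/p^n)$.
\end{Lem}
\begin{proof}
Call the sets $g\OO\subseteq\PP$ balls.
The module $C_k$ has one direct summand $g\otimes P_k$ for each ball, and this summand injects into the functions supported over that ball.
By \eqref{restrict} the operator $\alpha^{-1}U$ subdivides: it replaces a function on a ball by its restrictions to the maximal proper subballs.
So the sequence is a complex.
If $x\neq0$ and $V$ is maximal among the balls occurring in $x$, then the $V$-component of $(U-\alpha)x$ is $-\alpha x_V\neq0$.
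Thus $U-\alpha$ is injective.

Repeated subdivision cuts any ball into fibres of $\PP\to\PP(\OO/\varpi^N)$, for every large $N$.
Hence every $x\in C_k$ is congruent modulo $(U-\alpha)C_k$ to an element $x'$ supported on pairwise disjoint balls.
If $x$ maps to zero, then $x'=0$.
This proves exactness.

For large $N$ we have $f(a+\varpi^Nz)\equiv f(a)\bmod p^nP_k$.
Subdividing further, we may therefore assume that each component of $x'$ is of the form $g\otimes f$ with $f$ constant modulo $p^nP_k$.
If the image of $x$ takes values in $p^nR$, it follows that $x'\in p^nC_k$.
So $I(\chi)/p^n\to C(\PP,R/p^n)$ is injective.
It is onto because $g[1]$ reduces to $1_{g\OO}$.
\end{proof}

The next lemma is the key to the proof.

\begin{Lem}[Change of lattice]\label{lattice}
Suppose that $\chi\equiv1\bmod p^n$, and let $\mu\colon F_\p^\ast\to R/p^n$ be the homomorphism $(\chi-1)/p^n$.
The $G$-stable lattice
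$$J(\chi)=\{\varphi\in I(\chi)\mid\varphi\text{ is constant modulo }p^n\}\supseteq p^nI(\chi)$$
satisfies $J(\chi)/p^n\cong\EE(2\mu)$.
\end{Lem}
\begin{proof}
Write $\varphi\in J(\chi)$ as $r+p^n\Psi$ with $r\in R$.
Then $\Psi(g\beta)\equiv\Psi(g)+r\mu(t_1/t_2)$ modulo $p^n$, so
$$\varphi\longmapsto(\Psi+r\cdot\mu\circ\det,\ r)\bmod p^n$$
takes values in $\EE(2\mu)$.
Choosing another $r$, or translating $\mu\circ\det$, changes the first entry by a constant.
Hence the map is well defined and $R[G]$-linear.
By Lemma \ref{resolution} it maps $p^nI(\chi)$ onto $\St(R/p^n)$ and the value $r=1$ occurs, so it is surjective.
If $\varphi$ lies in the kernel, we may take $r=0$.
Then $\Psi$ lies in $I(\chi)$ by the same lemma and is constant modulo $p^n$, that is, $\varphi\in p^nJ(\chi)$.
\end{proof}

Choose an integer $m_0\geq1$ such that $(cz+d)^{m_0}\equiv1\bmod p^2\OO[z]$ for all $c\in\varpi\OO$ and $d\in\OO^\ast$.
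The order of $(\OO/\varpi)^\ast$ times a large power of $p$ will do.

\begin{Lem}[Change of weight]\label{weight}
If $m_0p^n$ divides $k$, then $g\otimes1\mapsto g\otimes1$ defines an injection $C_0/p^n\to C_k/p^n$ commuting with $G$ and $U$.
A power of $U$ kills its cokernel.
\end{Lem}
\begin{proof}
By the choice of $m_0$ the group $\Iw$ fixes $1\in P_k/p^n$.
The last claim follows again from $f(a+\varpi^Nz)\equiv f(a)\bmod p^nP_k$.
\end{proof}

\section{Automorphic L-invariants}\label{global}
Now let $F$ be a totally real field with adele ring $\A$, and let $\p$ be a prime above $p$.
The group $\GG$ is either $\GL_2/F$ (the split case) or the unit group of a totally definite quaternion algebra split at $\p$ (the definite case).
Its centre is $Z$, and $\PGG=\GG/Z$, so that $\PGG(F_\p)=G$.
We fix an isomorphism $\iota\colon\mathbb{C}\cong\Qbar$, by which $\Sigma$ becomes a set of real places of $F$.
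We also fix an $R$-valued idele class character $\omega$ of finite order which is trivial at $\p$ and at infinity.

By a \emph{representation of weight $k$} we mean an infinite-dimensional cuspidal automorphic representation of $\GG(\A)$ with central character $\omega$ which is cohomological with respect to $P_{k,\Omega}$.
Its classical weight is $2k+2$ at the places in $\Sigma$ and $2$ at the others.

\subsection{Modular symbols}
A \emph{level} is a compact open subgroup $K=\prod_vK_v$ of $\GG(\A^{\p,\infty})$ such that $\omega$ is trivial on $K\cap Z$ and some $K_v$ has torsion-free image in $\PGG(F_v)$.
Let $S$ be a finite set of places, containing those above $p$ and $\infty$, outside of which $K_v=\GL_2(\OO_{F_v})$.
Let $\T=R[T_v\mid v\notin S]$ be the Hecke algebra.

In the split case let $D$ be the group of divisors of degree zero on $\PP(F)$ and put $d=[F:\Q]-1$.
In the definite case put $D=\Z$ and $d=0$.
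For an $R[G]$-module $N$ let $\mathcal{A}(N)$ be the $\PGG(F)$-module of right $K$-invariant maps $\Phi\colon\GG(\A^{\p,\infty})\to\Hom_\Z(D,N)$ with $\Phi(gz)=\omega(z)\Phi(g)$ for central $z$.
Given a continuous character $\epsilon\colon\PGG(F\otimes\mathbb{R})\to\{\pm1\}$ we put
$$\MS^i(N)=\HH^i(\PGG(F),\mathcal{A}(N)\otimes\epsilon).$$
Since $\mathcal{A}(N)$ is a product of copies of $N$, short exact sequences of $R[G]$-modules give long exact sequences of $\T$-modules.
For torsion-free $N$ we obtain in particular
\begin{equation}\label{bockstein}
0\too\MS^i(N)/p^j\too\MS^i(N/p^j)\too\MS^{i+1}(N)[p^j]\too0.
\end{equation}
We need the following classical facts.

\begin{Pro}[Eichler-Shimura]\label{ES}
Let $H\subseteq G$ be a compact open subgroup, and let $N$ be coinduced from an $R[H]$-module $L$ which is finite free over $R$.
\begin{enumerate}[(a)]
\item The $R$-module $\bigoplus_i\MS^i(N)$ is finitely generated.
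In the definite case it is free and concentrated in degree $0$.
\item Let $L$ be a lattice in the dual of $P_{k,\Omega}$, and let $\Pi$ be a representation of weight $k$ unramified outside $S$.
The generalized eigenspace of $\T$ on $\MS^i(N)\otimes_R\Qbar$ belonging to $\Pi$ is $(\Pi^\infty)^{KH}$ if $i=d$ and zero otherwise.
In the definite case with $k>0$ there are no other eigenspaces.
\end{enumerate}
This applies to $N=C_k^\vee$ with $H=\Iw$, and then $U$ acts on $(\Pi^\infty)^{K\Iw}$ as $\nu(\varpi)^k\sum_a\gamma_a$.
\end{Pro}
\begin{proof}
By Shapiro's lemma $\MS^i(N)$ is a finite sum of cohomology groups of torsion-free arithmetic groups.
In the definite case these groups are trivial, and $\MS^0(N)$ is a lattice in a space of automorphic forms.
In the split case $\MS^i(N)$ is $\HH^{i+1}_c$ of the locally symmetric space of level $KH$ with coefficients in the local system given by $L$, $\omega$ and $\epsilon$ (cf.~\cite{BS}), and its Hecke decomposition is given in \cite{Ha}.
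Strong multiplicity one (cf.~\cite{JL}, \cite{JS}) separates $\Pi$ from all other contributions, cuspidal or not.
\end{proof}

\subsection{The definition and a consequence}
Let $\pi$ be a representation of weight $0$ such that $\pi_\p$ is the Steinberg representation.
We assume that $\pi^\infty$ is defined over $\Omega$, and we only consider levels with $(\pi^{\p,\infty})^K\neq0$.
Let $\theta\colon\T[U]\to R$ be the system of eigenvalues on $(\pi^\infty)^{K\Iw}$.
We have $\theta(U)=1$.

For $\lambda\colon F_\p^\ast\to R$ the dual of \eqref{extension} gives an exact sequence
\begin{equation}\label{delta}
\MS^d(R)\too\MS^d(\EE(\lambda)^\vee)\too\MS^d(\St(R)^\vee)\xrightarrow{\ \delta_\lambda\ }\MS^{d+1}(R),
\end{equation}
in which $\delta_\lambda$ is the cup product with $b_\lambda$, up to a sign independent of $\lambda$.
Tensor with $\Omega$, pass to the direct limit over all levels and apply $\Hom_{\GG(\A^{\p,\infty})}(\pi^{\p,\infty},-)$.
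This turns $\delta_\lambda$ into a map $\delta_\lambda(\pi)$.
The definition of $\LI$-invariants rests on the fact that its source and target are lines and that $\delta_{\ord}(\pi)\neq0$ (see \cite{Sp}, Lemma 6.2, and \cite{Ge}, Section 2.2, for the present generality).

\begin{Def}
The $\LI$-invariant $\LI_\lambda(\pi,\p)^\epsilon\in\Omega$ is the ratio $\delta_\lambda(\pi)/\delta_{\ord}(\pi)$.
\end{Def}

It extends to a linear form in $\lambda\in\Hom_{\mathrm{cont}}(F_\p^\ast,\Omega)$ with value $1$ at $\ord$.
For $\lambda=\log_p\circ N_{F_\p/\Q_p}$ one writes $\LI^{\mathrm{cyc}}$.
A trivial $\epsilon$, the only choice in the definite case, is omitted.
In \cite{Ge} the invariant lies in $\Omega\otimes_\Q\Q_\pi$, where $\Q_\pi$ is the field of definition of $\pi^\infty$.
Ours is its image under $\iota$.
As $\iota$ is arbitrary, nothing is lost.

\begin{Lem}\label{kill}
Let $\lambda\colon F_\p^\ast\to R$ satisfy $\LI_\lambda(\pi,\p)^\epsilon\neq0$.
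Then for each level there is an operator $t\in\T$ with $\theta(t)\neq0$ which kills $\MS^d(\EE(\lambda)^\vee/p^j)$ for all $j\geq1$.
\end{Lem}
\begin{proof}
As in \cite{Sp} we use the Bruhat-Tits tree of $G$.
Let $X^0$ be the module of $R$-valued functions on its vertices and $X^1\subseteq C_0^\vee$ that of alternating functions on its oriented edges.
The tree is contractible, and measures of total mass zero on $\PP$ are the same as harmonic cochains.
This gives exact sequences
$$0\to R\to X^0\to X^1\to0\qquad\text{and}\qquad0\to\St(R)^\vee\to X^1\to X^0\to0.$$
Both $X^0$ and $X^1$ are coinduced from characters of compact open subgroups.
Hence $\MS^i(N)$ is finitely generated for $N=R$, $\St(R)^\vee$ and $\EE(\lambda)^\vee$.

Write $M_\theta$ for the generalized $\theta$-eigenspace of $\T$ on $M_\Omega$.
Since $\pi_\p$ has no spherical vector, Proposition \ref{ES} gives $\MS^i(X^0)_\theta=0$ for all $i$.
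By antisymmetrization $\MS^i(X^1)_\theta$ is a direct summand of $\MS^i(C_0^\vee)_\theta$, which is zero for $i=d-1$ and isomorphic to $(\pi^{\p,\infty})^K$ for $i=d$.
Therefore
$$\MS^d(R)_\theta=0\qquad\text{and}\qquad\dim\MS^d(\St(R)^\vee)_\theta\leq\dim(\pi^{\p,\infty})^K.$$
Let $\phi$ span the source of $\delta_\lambda(\pi)$.
By assumption $\delta_\lambda\circ\phi$ is non-zero, hence injective on the irreducible representation $\pi^{\p,\infty}$.
By the inequality $\phi$ maps $(\pi^{\p,\infty})^K$ onto $\MS^d(\St(R)^\vee)_\theta$.
So $\delta_\lambda$ is injective on this space, and \eqref{delta} yields $\MS^d(\EE(\lambda)^\vee)_\theta=0$.

Consequently some $t_0\in\T$ with $\theta(t_0)\neq0$ kills $\MS^d(\EE(\lambda)^\vee)$.
If $p^s$ kills the torsion of $\MS^{d+1}(\EE(\lambda)^\vee)$, then $t=p^st_0$ has the required property by \eqref{bockstein}.
\end{proof}

\section{Congruences with forms of higher weight}\label{congruences}
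We keep $\pi$ and $\theta$ as above.

\begin{Def}
An approximation of $\pi$ (with respect to $\Sigma$) consists of
\begin{itemize}
\item a level $K$ and an integer $m\geq1$ with $\nu^m\equiv1\bmod p^2$ on $\OO^\ast$ and
\item for each $n\geq1$ a representation $\pi_n$ of weight $mp^n$ and a system of eigenvalues $\theta_n\colon\T[U]\to R$ occurring in $(\pi_n^\infty)^{K\Iw}$, such that $\theta_n\equiv\theta\bmod p^n$.
\end{itemize}
A tangent of the approximation is a homomorphism $\lambda\colon F_\p^\ast\to R$ such that $\lambda=m\log_p\circ\,\nu$ on $\OO^\ast$ and $\lambda(\varpi)$ is a limit of a subsequence of $(\theta_n(U)-1)/p^n$.
\end{Def}
Since $R$ is compact, every approximation has a tangent.

\subsection{Vanishing along tangents}
\begin{Pro}\label{vanishing}
If $\lambda$ is a tangent of an approximation of $\pi$, then $\LI_\lambda(\pi,\p)^\epsilon=0$ for every $\epsilon$.
\end{Pro}
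\begin{proof}
Suppose not, and let $t$ be the operator that Lemma \ref{kill} provides for $2\lambda$.
Given $j\geq1$, choose $n\geq j$ with $(\theta_n(U)-1)/p^n\equiv\lambda(\varpi)\bmod p^j$.
Put $k=mp^n$ and $\alpha=\theta_n(U)$, and let $\chi$ be the character with $\chi=\nu^k$ on $\OO^\ast$ and $\chi(\varpi)=\alpha$.
For a unit $u$ we have $\lambda(u)\in p^2R$ and
$$\chi(u)=\exp(p^n\lambda(u))\equiv1+p^n\lambda(u)\bmod p^{2n}.$$
Thus $\chi\equiv1\bmod p^n$ and $(\chi-1)/p^n\equiv\lambda\bmod p^j$.
Lemma \ref{lattice} and \eqref{dual} give
$$J(\chi)^\vee/p^j\cong\EE(2\lambda)^\vee/p^j.$$
So $t$ kills $\MS^d(J(\chi)^\vee/p^j)$, and by \eqref{bockstein}
\begin{equation}\label{divisible}
t\,\MS^d(J(\chi)^\vee)\subseteq p^j\MS^d(J(\chi)^\vee).
\end{equation}

On the other hand, Lemma \ref{resolution} gives an exact sequence
$$\MS^{d-1}(C_k^\vee)\too\MS^d(I(\chi)^\vee)\too\MS^d(C_k^\vee)\xrightarrow{U-\alpha}\MS^d(C_k^\vee).$$
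By Proposition \ref{ES}, applied to $\pi_n$, the module $\MS^d(I(\chi)^\vee)$ is finitely generated and $\theta_n(t)$ is an eigenvalue of $t$ on $\MS^d(I(\chi)^\vee)_\Omega$.
Because $p^nI(\chi)\subseteq J(\chi)\subseteq I(\chi)$, the quotient of $\MS^d(J(\chi)^\vee)$ by its torsion is a lattice in the same vector space.
Now \eqref{divisible} forces $\theta_n(t)\in p^jR$, and therefore $\theta(t)\in p^jR$.
As $j$ was arbitrary, this contradicts $\theta(t)\neq0$.
\end{proof}

\begin{Rem}
For $F=\Q$ and $\varpi=p$ the proposition reads
$$\LI^{\mathrm{cyc}}(\pi,p)^\epsilon=-2\lim_{n\to\infty}\frac{\theta_n(U)-1}{\kappa_n-2},$$
where $\kappa_n=2+2mp^n$ is the classical weight of $\pi_n$.
This is the formula of \cite{GS} and \cite{BDI}, with difference quotients in place of the derivative.
\end{Rem}

\subsection{Existence of approximations}
On a finitely generated $R$-module with an action of $U$ let $e=\lim_rU^{r!}$ be the projector onto the part where $U$ is invertible.
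Suppose that $m_0p^n$ divides $k$.
By Lemma \ref{weight} and \eqref{dual} there is a surjection $C_k^\vee/p^n\to C_0^\vee/p^n$ whose kernel is killed by a power of $U$.
Its long exact sequence gives isomorphisms of $\T[U]$-modules
\begin{equation}\label{hida}
e\MS^i(C_k^\vee/p^n)\cong e\MS^i(C_0^\vee/p^n).
\end{equation}

\begin{Pro}\label{existence}
In the definite case $\pi$ has an approximation, after a finite extension of $\Omega$.
\end{Pro}
\begin{proof}
Fix a level and put $M_k=e\MS^0(C_k^\vee)$, a free $R$-module of finite rank.
By Proposition \ref{ES} the generalized $\theta$-eigenspace of $\T$ on $M_{0,\Omega}$ is non-zero, and $\T[U]$ acts on it through $\theta$.
Choose $t\in\T$ acting on $M_{0,\Omega}$ as a non-zero multiple of the projector onto this space.
Then the trace $\tau$ of $t$ on $M_0$ is non-zero, and $(T-\theta(T))t$ kills $M_0$ for every $T\in\T[U]$.

Choose $s$ with $|p^s|<|\tau|$ and put $m=m_0p^s$ and $k=mp^n$.
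Since $\MS^1(C_k^\vee)$ and $\MS^1(C_0^\vee)$ vanish, \eqref{bockstein} and \eqref{hida} give
$$M_k/p^{n+s}\cong M_0/p^{n+s}.$$
So the trace of $t$ on $M_k$ has absolute value $|\tau|$, and some system of eigenvalues $\theta_n\colon\T[U]\to\Qbar$ on $M_k$ satisfies $|\theta_n(t)|\geq|\tau|$.
Moreover, $(T-\theta(T))t$ maps $M_k$ into $p^{n+s}M_k$, whence
$$|\theta_n(T)-\theta(T)|\leq|p^{n+s}|/|\tau|\leq|p^n|\qquad\text{for all }T\in\T[U].$$
By Proposition \ref{ES} the system $\theta_n$ belongs to a representation of weight $k$.
Its values lie in an extension of $\Omega$ of degree at most $\operatorname{rank}M_k=\operatorname{rank}M_0$.
There are only finitely many such extensions, and we replace $\Omega$ by their compositum.
\end{proof}

\section{Conclusions}\label{conclusions}
\begin{Thm}[Jacquet-Langlands invariance]\label{JL}
Let $F$ be totally real, and let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A)$ which is cohomological for the trivial coefficient system and Steinberg at a prime $\p$ above $p$.
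Suppose that $\pi$ has a Jacquet-Langlands lift $\pi_B$ to a totally definite quaternion algebra $B/F$ split at $\p$.
Then
$$\LI_\lambda(\pi,\p)^\epsilon=\LI_\lambda(\pi_B,\p)$$
for every continuous homomorphism $\lambda\colon F_\p^\ast\to\Omega$ and every sign character $\epsilon$.
In particular, $\LI^{\mathrm{cyc}}(\pi,\p)=\LI^{\mathrm{cyc}}(\pi_B,\p)$.
\end{Thm}
\begin{proof}
Let $\omega$ be the central character of $\pi$.
Fix an embedding $\sigma\colon F_\p\to\Omega$ and take $\Sigma=\{\sigma\}$.
By Proposition \ref{existence} there is an approximation $(\pi_{B,n})$ of $\pi_B$, of level $K$ say.
Let $\lambda_\sigma$ be a tangent of it.

By \cite{JL} each $\pi_{B,n}$ transfers to a representation $\pi_n$ of $\GL_2(\A)$ of the same weight, with the same local components wherever $B$ is split.
At a finite place $v$ where $B$ is ramified, $F_v^\ast K_v$ has finite index in $B_v^\ast$.
So there are only finitely many possibilities for $\pi_{B,n,v}$, and hence for $\pi_{n,v}$.
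Therefore $\pi$ and all $\pi_n$ have a common level, with the same set $S$.
The eigenvalues of $\T[U]$ are unchanged, so $(\pi_n)$ is an approximation of $\pi$ with tangent $\lambda_\sigma$.

By Proposition \ref{vanishing} both sides of the claimed equality vanish at $\lambda_\sigma$.
Both are linear in $\lambda$ and equal to $1$ at $\ord$.
Finally, the maps $\log_p\circ\,\sigma$ form a basis of $\Hom_{\mathrm{cont}}(\OO^\ast,\Omega)$, so $\ord$ and the $\lambda_\sigma$ span $\Hom_{\mathrm{cont}}(F_\p^\ast,\Omega)$.
\end{proof}

The rest of the article is a supplement on elliptic curves.
If $[F:\Q]$ is odd, a definite lift need not exist.
As in \cite{Ge} we get around this by a quadratic base change, for which we need approximations on $\GL_2$ itself.

\begin{Lem}\label{split}
For $\Sigma=\{\sigma\}$, Proposition \ref{existence} also holds in the split case.
\end{Lem}
\begin{proof}
Put $M_k=\bigoplus_ie\MS^i(C_k^\vee)$.
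In the proof of Proposition \ref{existence} we replace the trace by the alternating sum of the traces on the spaces $e\MS^i(C_k^\vee)_\Omega$.
Choose $t$ as before.
Then $\tau\neq0$, because $\theta$ occurs only in degree $d$.
After multiplying $t$ by a power of $p$, all operators $(T-\theta(T))t$ kill all groups $e\MS^i(C_0^\vee/p^n)$, by \eqref{bockstein}.

Let $m_0p^n$ divide $k$, with $n\geq1$.
By \eqref{bockstein} and \eqref{hida} the module $M_k/p^n$ embeds in $\bigoplus_ie\MS^i(C_0^\vee/p^n)$.
So these operators map $M_k$ into $p^nM_k$, and the rank of $M_k$ is bounded independently of $k$.
The complex computing $\MS^\ast(C_k^\vee)$ is perfect over $R$ by Proposition \ref{ES}, and $e$ cuts out a direct summand of it in the derived category.
By \eqref{hida} the summands for $k$ and $0$ become Hecke-equivariantly isomorphic over $R/p^n$.
Traces on perfect complexes commute with base change, so the alternating traces of $t$ on $M_k$ and $M_0$ agree modulo $p^n$.
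The earlier argument now gives systems $\theta_n\equiv\theta\bmod p^n$ occurring in $M_{k,\Omega}$ for $k=mp^n$.

It remains to see that they are cuspidal.
Since $k>0$, a non-cuspidal system occurs in the boundary cohomology, which is computed in \cite{Ha}.
For $F\neq\Q$ this vanishes, as the weight is not parallel.
For $F=\Q$ fix a prime $l\notin S$ congruent to $1$ modulo a sufficiently divisible integer, depending only on $K$.
Then $T_l$ acts on the boundary cohomology by $l^{-k}+l^{k+1}\equiv1+l\bmod p^n$.
But $\theta(T_l)\neq1+l$, since $\pi_l$ is not the trivial representation.
So $\theta_n$ is cuspidal for all large $n$.
We shift the index, multiplying $m$ by a power of $p$.
\end{proof}

\begin{Cor}[Quadratic base change]\label{basechange}
Let $\pi$ be a representation of $\GL_2(\A)$ of weight $0$ which is Steinberg at $\p$.
Let $E/F$ be a totally real quadratic extension in which $\p$ is inert, $\q$ the prime above $\p$ and $N\colon E_\q^\ast\to F_\p^\ast$ the norm.
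Then the base change $\pi_E$ satisfies
$$\LI_{\lambda\circ N}(\pi_E,\q)=2\,\LI_\lambda(\pi,\p)^\epsilon\qquad\text{for all $\lambda$ and $\epsilon$.}$$
\end{Cor}
\begin{proof}
Let $(\pi_n)$ be an approximation of $\pi$ with respect to $\{\sigma\}$, with tangent $\lambda_\sigma$.
Add the primes ramified in $E$ to $S$.
The base changes of $\pi$ and $\pi_n$ (cf.~\cite{La}) are cuspidal, because a representation induced from the totally real field $E$ is not a discrete series at infinity.
The $\pi_{n,E}$ have bounded conductor, and they have weight $mp^n$ with respect to the two extensions of $\sigma$ to $E_\q$.
Their Hecke eigenvalue at a prime above $v\notin S$ is $\theta_n(T_v)$ if $v$ splits and $\theta_n(T_v)^2-2\omega(v)N_{F/\Q}(v)$ if $v$ is inert.
With the uniformizer $\varpi$ of $E_\q$, the operator $U$ has the eigenvalue $\theta_n(U)^2$.
Hence $(\pi_{n,E})$ is an approximation of $\pi_E$ with tangent $\lambda_\sigma\circ N$.
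By Proposition \ref{vanishing} both sides vanish at every $\lambda_\sigma$, and both equal $2$ at $\ord$.
\end{proof}

\begin{Cor}[Tate periods]\label{tate}
Let $A/F$ be a modular elliptic curve with automorphic representation $\pi$.
Suppose that $A$ has split multiplicative reduction at $\p$, with Tate period $q$.
Then $\LI_\lambda(\pi,\p)^\epsilon=\lambda(q)/\ord(q)$ for all $\lambda$ and $\epsilon$.
\end{Cor}
\begin{proof}
The same formula with $\pi$ replaced by a lift to a totally definite algebra split at $\p$ is \cite{BG}, Theorem 4.10, a consequence of the $p$-adic uniformization of Shimura curves.
Choose $E$ as in Corollary \ref{basechange}.
Its degree is even, so $\pi_E$ lifts to the algebra over $E$ ramified exactly at the infinite places.
Applying the cited result and Theorem \ref{JL} to $A/E$ we get
$$2\,\LI_\lambda(\pi,\p)^\epsilon=\LI_{\lambda\circ N}(\pi_E,\q)=\lambda(q^2)/\ord(q),$$
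as required.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGW} D.~Barrera Salazar, A.~Graham and C.~Williams. The non-abelian Leopoldt conjecture and equalities of $\LI$-invariants. arXiv:2603.18961.
\bibitem{BG} F.~Bergunde and L.~Gehrmann. Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods. \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem{BDI} M.~Bertolini, H.~Darmon and A.~Iovita. Families of automorphic forms on definite quaternion algebras and Teitelbaum's conjecture. \emph{Ast\'erisque} 331 (2010).
\bibitem{BS} A.~Borel and J.-P.~Serre. Corners and arithmetic groups. \emph{Comment. Math. Helv.} 48 (1973).
\bibitem{Br} C.~Breuil. Invariant $\LI$ et s\'erie sp\'eciale $p$-adique. \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004).
\bibitem{CGY} A.~Chitrao, E.~Ghate and S.~Yasuda. Semi-stable representations as limits of crystalline representations. \emph{Algebra Number Theory} 19 (2025).
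\bibitem{Da} H.~Darmon. Integration on $\mathcal{H}_p\times\mathcal{H}$ and arithmetic applications. \emph{Ann. of Math.} 154 (2001).
\bibitem{DG} S.~Dasgupta and M.~Greenberg. $\LI$-invariants and Shimura curves. \emph{Algebra Number Theory} 6 (2012).
\bibitem{DS} P.~Deligne and J.-P.~Serre. Formes modulaires de poids 1. \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974).
\bibitem{Ge} L.~Gehrmann. Functoriality of automorphic L-invariants and applications. arXiv:1704.00619.
\bibitem{GP} L.~Gehrmann and M.~R.~Pati. L-invariants for cohomological representations of PGL(2) over arbitrary number fields. arXiv:2109.14949.
\bibitem{GR} L.~Gehrmann and G.~Rosso. Big principal series, $p$-adic families and $\LI$-invariants. \emph{Compos. Math.} 158 (2022). arXiv:2005.12799.
\bibitem{GS} R.~Greenberg and G.~Stevens. $p$-adic $L$-functions and $p$-adic periods of modular forms. \emph{Invent. Math.} 111 (1993).
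\bibitem{Ha} G.~Harder. Eisenstein cohomology of arithmetic groups. The case $\GL_2$. \emph{Invent. Math.} 89 (1987).
\bibitem{Hi} H.~Hida. On $p$-adic Hecke algebras for $\GL_2$ over totally real fields. \emph{Ann. of Math.} 128 (1988).
\bibitem{JL} H.~Jacquet and R.~P.~Langlands. \emph{Automorphic forms on $\GL(2)$}. Lecture Notes in Math. 114, Springer, 1970.
\bibitem{JS} H.~Jacquet and J.~Shalika. On Euler products and the classification of automorphic forms II. \emph{Amer. J. Math.} 103 (1981).
\bibitem{KS} J.~Kohlhaase and B.~Schraen. Homological vanishing theorems for locally analytic representations. \emph{Math. Ann.} 353 (2012).
\bibitem{La} R.~P.~Langlands. \emph{Base change for $\GL(2)$}. Ann. of Math. Studies 96, Princeton, 1980.
\bibitem{Ri} K.~Ribet. A modular construction of unramified $p$-extensions of $\Q(\mu_p)$. \emph{Invent. Math.} 34 (1976).
\bibitem{Sp} M.~Spie\ss. On special zeros of $p$-adic $L$-functions of Hilbert modular forms. \emph{Invent. Math.} 196 (2014).
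\bibitem{Sp2} M.~Spie\ss. On $\LI$-invariants associated to Hilbert modular forms. arXiv:2005.11892.
\bibitem{Sp3} M.~Spie\ss. On certain cohomology groups attached to $\p^\infty$-towers of quaternionic Hilbert modular varieties. arXiv:2012.08585.
\bibitem{Te} J.~Teitelbaum. Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel. \emph{Invent. Math.} 101 (1990).
\end{thebibliography}

\end{document}
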